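\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\oper}{\mathscr}
\newcommand{\HC}{\mathrm{HH}_{\oper{E}_2}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
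\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\per}{\mathrm{per}}

\title{Higher Hochschild cohomology of Ravenel's spectra $X(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\oper{E}_2$-Hochschild cohomology of Ravenel's spectrum $X(m)$
with Lubin--Tate coefficients, together with its Adams operations. We deduce
that for $m\geq 3$ the center of $X(m)$ contributes to the Adams--Novikov zero
line only classes that are already there for the sphere. As an application, we
settle Devalapurkar's centrality conjecture for these spectra: the class
$\sigma_n$ always lifts to the center, but for $n\geq 1$ no lift is torsion.
\end{abstract}

\maketitle

\tableofcontents

The subject of this paper is the center of a ring spectrum which is not
commutative. An $\oper{E}_d$-ring $A$ has a higher Hochschild cohomology
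$\mathrm{HH}_{\oper{E}_d}(A)$, the endomorphisms of $A$ as an operadic module
over itself. This is the universal $\oper{E}_{d+1}$-ring over which $A$ is an
$\oper{E}_d$-algebra, and it comes with an action map
$\mathrm{HH}_{\oper{E}_d}(A)\to A$. Horel \cite{Hor} described it by means of
factorization homology and proved that the action map is an equivalence for the
Lubin--Tate spectrum. That spectrum is commutative, and he proposed that such
methods be applied to $\oper{E}_d$-algebras which are not.

The basic examples in chromatic homotopy theory are Ravenel's spectra
\[\sph=X(1)\to X(2)\to X(3)\to\cdots\to MU,\]
on which the proof of the nilpotence theorem rests \cite{Rav84,DHS}. The
spectrum $X(m)$ is the Thom spectrum of the double loop map
$\Omega SU(m)\to\Omega SU\simeq BU$, so it is an $\oper{E}_2$-ring. We fix a
prime $p$, localize at $p$, and write
\[Z(m)=\HC(X(m)).\]
For a finite spectrum $W$, we call a class in $\pi_*(X(m)\otimes W)$
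\emph{central} if it comes from $\pi_*(Z(m)\otimes W)$. The problem is to decide
which classes are central.

Our first step is to take coefficients in a Lubin--Tate spectrum $E$, of any
height, with formal group $G$. This is done in the second section.

\begin{theo*}{(\ref{computation})}
There is an isomorphism
\[\pi_0\HC(X(m),E\otimes X(m))\cong E_0[b_1,\ldots,b_{m-1}][[c_2,\ldots,c_m]].\]
The right hand side is the ring of functions on pairs $(D,f)$, where $D$ is an
effective divisor of degree $m$ and sum zero on $G$, and $f$ is a coordinate on
$D+[0]$ taken up to a scalar. The Adams operations act through the automorphisms
$[\ell]$ of $G$.
\end{theo*}

With these coefficients the action map sets the $c_i$ to zero, so it is onto.
Over the sphere the opposite happens. The main result of the paper, proved in
the fourth section, is the following.

\begin{theo*}{(\ref{rigidity MU})}
Let $m\geq 3$ and let $W$ be a finite spectrum. The Hurewicz image of a central
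class of $\pi_*(X(m)\otimes W)$ lies in the submodule $MU_*W$ of
$MU_*(X(m)\otimes W)$. In particular, every central class of positive degree in
$\pi_*X(m)$ is nilpotent.
\end{theo*}

Thus no power of any of the polynomial generators of $X(m)$ is central. This
holds however large $m$ is, although $X(m)$ agrees with the commutative ring
$MU$ below degree $2m-1$. In the $v_1$-periodic range, at odd primes, we
determine the image of the action map exactly (\ref{height one}).

Let us indicate the mechanism. A central class gives a function of $(D,f)$ which
is fixed by the Adams operations. These form a $p$-adic group of dimension one,
but in characteristic $p$ its orbits are Zariski dense in a much larger
groupoid, namely that of all substitutions which keep the sum of $D$ equal to
zero. At the divisor $D=m[0]$ this condition is empty, and the function is
forced to be constant there. The density statement is proved in the third
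section.

In the fifth section we apply this to a conjecture of Devalapurkar. For
$m=p^{n+1}-1$, the first nonzero odd homotopy group of $X(m)$ is
$\pi_{2m-1}X(m)\cong\Z/p$. Let $\sigma_n$ be a generator. The centrality
conjecture \cite[Conjecture E]{Dev} predicts that $\sigma_n$ lifts to a
$p$-torsion class in $\pi_*Z(m)$. It is one of the two hypotheses under which
\cite{Dev} extends the Hopkins--Mahowald theorem to the truncated
Brown--Peterson spectra. For $n=0$ it is immediate, because $\sigma_0$ comes from
the sphere. We show that one half of it is true and the other half is false.

\begin{theo*}{(\ref{lift}, \ref{infinite order})}
For every prime $p$ and every $n\geq 1$, the class $\sigma_n$ lifts to
$\pi_*Z(p^{n+1}-1)$, and every such lift has infinite order.
\end{theo*}

The conjecture of \cite{Dev} has variants for two $2$-primary Thom spectra
related to $ko$ and $\mathrm{tmf}$, which we do not treat. Nor do we decide
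whether the Thom spectrum descriptions that were deduced from it hold for some
other reason.

\subsection*{Related work}

The factorization homology of Thom spectra, and the description of their higher
Hochschild cohomology as a spectrum of sections, are due to Klang \cite{Kla}.
The resulting formula $Z(m)\simeq X(m)^{hSU(m)}$ appears in \cite{Dev}. We
reprove it in the first section because we need the action explicitly. The
relation between $X(m)$ and coordinates of finite order goes back to Hopkins
\cite{Hop}. Our computation with Lubin--Tate coefficients is a twisted form of
the computation of the equivariant homology of the affine Grassmannian by
Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM}, which was studied for
complex oriented theories in \cite{DevSat}. Lawson \cite{Law} uses Dyer--Lashof
operations to obstruct $\oper{E}_3$-structures on $X(m)$; our main theorem
describes the defect class by class. The idea of extracting density from high
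powers of Frobenius is taken from Chai's rigidity theorem \cite{Cha}, although we
do not use that theorem.

\section*{Conventions}

All spectra are $p$-local and $\otimes$ is the smash product. A local system on
a space $B$ is a functor from $B$ to spectra, and $\Gamma(B;-)$ is its limit.

We denote by $E$ a Lubin--Tate spectrum of height $h\geq 1$ with residue field
$k=\F_{p^h}$, and by $\m$ the maximal ideal of $E_0$. We fix a coordinate
$x\in\widetilde{E}^0(\CP^\infty)$, with formal group law $+_G$ and $\ell$-series
$[\ell](x)$. For an integer $\ell$ prime to $p$, the Adams operation $\psi^\ell$
is the automorphism of the ring spectrum $E$ which is the identity on $E_0$ and
sends $x$ to $[\ell](x)$.

\section{Higher Hochschild cohomology as a spectrum of sections}

Let $A$ be an $\oper{E}_2$-ring and let $U=\int_{S^1\times\mathbb{R}}A$, where
the annulus has the polar framing. This is an $\oper{E}_1$-ring acting on
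$A=\int_{\mathbb{R}^2}A$, and operadic $A$-modules are the same as $U$-modules.
For such a module $N$ one has
\[\HC(A,N)\simeq\Hom_U(A,N),\]
and the action map $\HC(A,N)\to N$ is restriction along $U\to A$. See
\cite{Hor} or \cite{Fra}.

\begin{cons}\label{family}
Let $\mathcal{E}$ be the universal bundle on $\Map(S^2,BU(m))\times S^2$, let $V$
be its restriction to the base point of $S^2$, and let $H$ be the Hopf bundle.
By Bott periodicity there is a unique $K$-theory class $\xi$ on
$\Map(S^2,BU(m))$ such that
\[\mathcal{E}-V=\xi\boxtimes(H-1).\]
The fiber over $y$ of the evaluation $\Map(S^2,BU(m))\to BU(m)$ is
$\Omega^2_yBU(m)$. On this fiber $\xi$ is the double loop map
\[\Omega^2_yBU(m)\to\Omega^2_yBU\simeq\Omega^2BU\simeq\Z\times BU,\]
where the middle equivalence is translation. The fiberwise Thom spectra of $\xi$
therefore form a local system of $\oper{E}_2$-rings
\[R^{\per}=\bigoplus_{i\in\Z}R^{(i)},\]
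graded by the rank of $\xi$. We pull it back to $BSU(m)$ and put $R=R^{(0)}$.
Then $R$ is the fiberwise Thom spectrum of $\xi$ on $\Map(S^2,BSU(m))$, and its
fiber is $X(m)$.
\end{cons}

\begin{exa}\label{clutching}
Suppose that $V=\bigoplus V_i$, and use as a clutching function the loop which
acts on $V_i$ by $z^{n_i}$. Then $\mathcal{E}=\bigoplus V_i\boxtimes H^{n_i}$, so
$\xi=\sum n_iV_i$. We apply this on the projective bundle $\PP(V)$, where
$V=L\oplus L^\perp$ with $L$ the tautological line. The exponents $(1,0)$ and
$(m-1,-1)$ give maps of local systems
\[\PP(V)^L\to R^{(1)}\qquad\text{and}\qquad\PP(V)^{mL-V}\to R.\]
The sources are the Thom spectra taken over the fibers of $\PP(V)$.
\end{exa}

\begin{prop}\label{sections}
There is an equivalence, natural in the spectrum $W$,
\[\HC(X(m),X(m)\otimes W)\simeq\Gamma(BSU(m);R\otimes W).\]
Under it, the action map is restriction to the base point.
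\end{prop}

\begin{proof}
Put $Y=BSU(m)$ and $P=BU$, so that $BSU=B^2P$. Spaces over $P$ form a symmetric
monoidal $\infty$-category, and the Thom spectrum functor $\Th$ is symmetric
monoidal and preserves colimits \cite{ABG}. Hence $\Th$ commutes with
factorization homology. We have $X(m)=\Th(A)$, where $A$ is the
$\oper{E}_2$-algebra $\Omega^2Y\to P$.

Since $Y$ is simply connected, nonabelian Poincar\'e duality
\cite[Theorem 5.5.6.6]{HA} identifies the underlying space of $\int_MA$ with
$\Map_c(M,Y)$, for any framed surface $M$. For the annulus we get the group
$J=\Omega LY$, where $LY$ is the free loop space. It acts on $\Omega^2Y$ by
gluing collars. This is the monodromy action of the restriction map
$\Map(D^2,Y)\to LY$, which is equivalent to the inclusion of the constant loops.
So $(\Omega^2Y)_{hJ}\simeq Y$, and $\Omega^2Y\simeq J/K$ with $K=\Omega Y$.

The structure maps $J\to P$ and $\Omega^2Y\to P$ are compatible with the
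actions, $P$ acting on itself by translation. Passing to homotopy orbits, we get
a map $t\colon LY\to BP$ and a nullhomotopy of its restriction to $Y$. This
trivializes the map of groups $K\to J\to P$, and exhibits $A$ as the $J$-module
over $P$ induced from the trivial $K$-module. Applying $\Th$, we obtain a ring
map $\sph[K]\to U$ and an equivalence of $U$-modules
\[X(m)\simeq U\otimes_{\sph[K]}\sph.\]
Therefore $\HC(X(m),N)\simeq N^{hK}$ for every $U$-module $N$, and the action map
is the canonical map $N^{hK}\to N$.

It remains to identify the action of $K$ on $X(m)$, viewed as a local system on
$BK=Y$. It is the fiberwise Thom spectrum of a map
\[\xi'\colon(\Omega^2Y)_{hK}\simeq Y\times_{LY}Y\simeq\Map(S^2,Y)\to P,\]
namely the difference of the two nullhomotopies of $t$. The map $\xi'$ is natural
in the space $Y$ over $B^2P$, so it is pulled back from the case $Y=B^2P$. In that
case it is natural in the infinite loop space $P$, hence an $H$-map. It is null on
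the constant maps, and it is the identity on $\Omega^2B^2P=P$. It is therefore the
projection $\Map(S^2,B^2P)\simeq B^2P\times P\to P$, which is $\xi$.
\end{proof}

If $W$ is finite, the left hand side of \ref{sections} is $Z(m)\otimes W$.

\section{Lubin--Tate coefficients}

Let $T$ be the maximal torus of $SU(m)$, and let $B$ be either $BSU(m)$ or $BT$.
We put $S=E^0(B)$. Recall that
\[E^0(BSU(m))=E_0[[c_2,\ldots,c_m]],\qquad E^0(BT)=E_0[[d_1,\ldots,d_{m-1}]].\]
Here $d_1,\ldots,d_m$ are the Euler classes of the line summands of $V$ over $BT$.
They satisfy $d_1+_G\cdots+_Gd_m=0$. We have $E^0(\PP(V))=S[[x]]/\varphi(x)$ for a
monic polynomial $\varphi$ of degree $m$, which is $\prod_i(x-d_i)$ over $BT$. It
defines the universal divisor $D$ of degree $m$ and sum zero.

\begin{defi}
For $b=(b_1,\ldots,b_{m-1})$ we write
\[u_b(x)=x+b_1x^2+\cdots+b_{m-1}x^m.\]
\end{defi}

A coordinate on $D+[0]$ is a generator of the ideal $(x)$ modulo $x\varphi(x)$.
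Up to a scalar, it can be written uniquely in the form $u_b$.

\begin{theo}\label{computation}
There are classes $b_1,\ldots,b_{m-1}$ in the ring $\pi_0\Gamma(B;E\otimes R)$
such that, for every spectrum $W$,
\begin{align*}
\pi_0\Gamma(BSU(m);E\otimes W\otimes R)&\cong(E_0W)[b_1,\ldots,b_{m-1}][[c_2,\ldots,c_m]],\\
\pi_0\Gamma(BT;E\otimes W\otimes R)&\cong(E_0W)[b_1,\ldots,b_{m-1}][[d_1,\ldots,d_{m-1}]].
\end{align*}
Restriction to the base point sets the $c_i$, or the $d_i$, to zero. The
operation $\psi^\ell$ acts in the usual way on $E_0W$ and on $S$, in particular
by $d_i\mapsto[\ell](d_i)$. Its effect on $b$ is determined by the existence of
a unit $\lambda$ such that
\begin{equation}\label{adams}
u_{\psi^\ell b}([\ell](x))\equiv\lambda\,u_b(x)\pmod{x\varphi(x)}.
\end{equation}
\end{theo}

\begin{proof}
The $E$-cohomology of the Thom space of $L$ over $\PP(V)$ is a quotient of that of
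the Thom space over $B\times\CP^\infty$. In this way it is identified with
$xS[[x]]/(x\varphi(x))$, compatibly with the Adams operations. It is free over $S$
on $x,\ldots,x^m$, and these classes restrict to a basis on each fiber. Hence the
map $\PP(V)^L\to R^{(1)}\to E\otimes R^{(1)}$ of \ref{clutching} can be written
uniquely as
\[f=\beta_0x+\beta_1x^2+\cdots+\beta_{m-1}x^m,\qquad
\beta_i\in\pi_0\Gamma(B;E\otimes R^{(1)}).\]
On a fiber, the $\beta_i$ are the images of a basis of $E_0((\CP^{m-1})^L)$. By
Bott's computation of the homology of $\Omega U(m)$ \cite{Bot} and the Thom
isomorphism, the $E$-homology of the fiber of $R^{\per}$ is
$E_*[\beta_0^{\pm1},\beta_1,\ldots,\beta_{m-1}]$.

Multiplication by $\beta_0$ is thus an equivalence on fibers, hence on sections,
and $\beta_0$ is a unit. We put $b_i=\beta_i/\beta_0$. The monomials in the $b_i$
define a map from the constant local system $\bigoplus E$ to $E\otimes R$. It is an
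equivalence on fibers, so it is an equivalence. After smashing with $W$, the
sections are the cohomology of $B$ with coefficients in the $E$-module
$\bigoplus E\otimes W$. This gives the two isomorphisms.

Finally, $f$ is induced by a map which is defined before smashing with $E$, so it
is fixed by $\psi^\ell$. Since $f=\beta_0u_b(x)$, this is the congruence
\eqref{adams} with $\lambda=\beta_0/\psi^\ell\beta_0$. The congruence determines
$\psi^\ell b$ because the first $m$ powers of $[\ell](x)$ form a basis of
$xS[[x]]/(x\varphi(x))$.
\end{proof}

\section{Density of the Adams operations}

This section is purely algebraic. We assume throughout it that $m\geq 3$, and we
fix $\Lambda=E_0/\m^j$ for some $j\geq1$. We use two families of variables,
$d=(d_1,\ldots,d_{m-1})$ and $e=(e_0,\ldots,e_{m-1})$. As before, $d_m$ is the
formal inverse of $d_1+_G\cdots+_Gd_{m-1}$ and $\varphi(x)=\prod_{i=1}^m(x-d_i)$.
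The variables $e$ parametrize the substitution
\[g(x)=x+e_0x+e_1x^2+\cdots+e_{m-1}x^m.\]
The divisor $g(D)$ has sum zero exactly when the power series
\[C=g(d_1)+_G\cdots+_Gg(d_m)\in\Lambda[[d,e]]\]
vanishes. Note that $C$ is zero when $d=0$ and also when $e=0$.

We put $w_i=g(d_i)-_Gd_i$. Then $C=w_1+_G\cdots+_Gw_m$, and
\begin{equation}\label{w}
w_i=(\text{unit})\cdot\sum_{r=0}^{m-1}e_rd_i^{\,r+1}.
\end{equation}

\begin{lemm}\label{prime}
The image of $C$ in $k[[d,e]]$ is a prime element.
\end{lemm}

\begin{proof}
Let $\chi_1,\ldots,\chi_m$ be the standard characters of $T$. Up to units, the
elements $d_i$ and $d_i-d_{i'}$ with $i<i'$ are the Euler classes of $\chi_i$ and
$\chi_i-\chi_{i'}$. Since $m\geq 3$, these characters are primitive and pairwise
linearly independent. The Euler class of a primitive character is a member of a
regular system of parameters of $k[[d]]$, so it is prime. It does not divide the
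Euler class of an independent character, because $[a](x)\neq0$ over $k$ for every
integer $a\neq0$. So the elements $d_i$ and $d_i-d_{i'}$ are pairwise
non-associate primes.

By \eqref{w}, there are units $\eta_i$ of $k[[d]]$ such that
\[C\equiv\sum_re_rC_r\pmod{(e)^2},\qquad C_r=\sum_{i=1}^m\eta_id_i^{\,r+1}.\]
We claim that the $C_r$ have no common prime factor. Suppose that $\pi$ is one.
Then $\pi$ divides $\sum_i\eta_id_iQ(d_i)$ for every polynomial $Q$ of degree less
than $m$ over $k[[d]]$. Taking $Q(x)=\varphi(x)/(x-d_i)$, we see that $\pi$ divides
\[d_i\prod_{i'\neq i}(d_i-d_{i'})\]
for every $i$. So $\pi$ is associate to exactly one of the primes above. That
prime involves at most two indices, and any third index $i$ gives a contradiction.

Now let $C=C'C''$. The ideal $(e)$ is prime and contains $C$, so we may assume
that $C'\in(e)$. Comparing linear terms in $e$, we find that $C''(d,0)$ divides
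every $C_r$. Hence $C''$ is a unit. Thus $C$ is irreducible, and $k[[d,e]]$ is
factorial.
\end{proof}

\begin{cons}
Let $\ell>1$ be an integer which is close enough to $1$ $p$-adically that
$[\ell](x)\equiv x$ modulo $(\m,x^{m+1})$. By Weierstrass division there are
unique values $e(\ell)$ of $e$ in $\Lambda[[d]]$ for which
\[g(x)\equiv[\ell](x)\pmod{x\varphi(x)}.\]
They lie in the maximal ideal. For a finite $\Lambda$-module $M$, substituting
$e(\ell)$ for $e$ therefore defines a map
\[s_\ell\colon M[[d,e]]\to M[[d]].\]
We have $s_\ell(g(d_i))=[\ell](d_i)$. Consequently $s_\ell(w_i)=[\ell-1](d_i)$
and $s_\ell(C)=0$.
\end{cons}

\begin{prop}\label{density}
Let $\ell_1,\ell_2,\ldots$ be such integers, tending $p$-adically to $1$. Let $M$
be a finite $\Lambda$-module. If $\Psi\in M[[d,e]]$ satisfies $s_{\ell_N}(\Psi)=0$
for all $N$, then $\Psi$ is a multiple of $C$.
\end{prop}

\begin{proof}
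We first reduce to $M=k$. Choose $M'\subset M$ with $M/M'\cong k$. If the result
holds for $k$, there is a $\Theta\in M[[d,e]]$ with $\Psi-C\Theta\in M'[[d,e]]$.
This difference is again killed by every $s_{\ell_N}$, and we conclude by
induction on the length of $M$.

So let $M=k$. By \ref{prime}, the ring $\mathcal{A}=k[[d,e]]/(C)$ is a noetherian
domain, and the $s_{\ell_N}$ factor through it. Let $\mathfrak{p}$ be the prime
ideal $(e)$ of $\mathcal{A}$, so that $\mathcal{A}=k[[d]]\oplus\mathfrak{p}$. Let
$\mathfrak{w}\subset\mathfrak{p}$ be the ideal $(w_1,\ldots,w_{m-1})$. It contains
$w_m$, because $C=0$ in $\mathcal{A}$. The linear forms in \eqref{w} have
determinant
\[\Delta=\prod_id_i\prod_{i<i'}(d_{i'}-d_i),\]
which is a nonzero element of $k[[d]]$. By Cramer's rule,
$\Delta\mathfrak{p}\subset\mathfrak{w}$. Hence $\mathfrak{w}$ generates the maximal
ideal of $\mathcal{A}_{\mathfrak{p}}$.

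Suppose that $\Psi\neq0$ in $\mathcal{A}$. By the Krull intersection theorem,
there is an $r\geq0$ such that $\Psi$ lies in
$\mathfrak{w}^r\mathcal{A}_{\mathfrak{p}}$ but not in
$\mathfrak{w}^{r+1}\mathcal{A}_{\mathfrak{p}}$. We can then write
$a\Psi=\sum_{|I|=r}a_Iw^I$, where $w^I$ is a monomial in $w_1,\ldots,w_{m-1}$,
$a\notin\mathfrak{p}$, and some $a_I$ is not in $\mathfrak{p}$. Decompose each
$a_I$ in $k[[d]]\oplus\mathfrak{p}$ and multiply by $\Delta$. We obtain
\[\Delta a\Psi=\sum_{|I|=r}h_Iw^I+\Psi',\]
where the $h_I\in k[[d]]$ are not all zero and $\Psi'\in\mathfrak{w}^{r+1}$. Let
$\nu$ be the least order in $d$ of the $h_I$, and let $\bar h_I$ be the
homogeneous part of degree $\nu$ of $h_I$.

Since the formal group has height $h$ over $k$, we have
\[[\ell_N-1](x)=cx^q+\text{higher terms},\qquad c\in k^\times,\quad
q=p^{\,h\,v_p(\ell_N-1)}.\]
Choose $N$ so large that $q>\nu$, and apply $s_{\ell_N}$ to the expression for
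$\Delta a\Psi$. The left hand side gives zero. The image of $\Psi'$ has order at
least $(r+1)q$, which is greater than $\nu+rq$. Taking the homogeneous part of
degree $\nu+rq$, we find
\[c^r\sum_{|I|=r}\bar h_I\,d^{\,qI}=0.\]
All exponents occurring in $\bar h_I$ are less than $q$. So distinct indices $I$
contribute disjoint sets of monomials, and every $\bar h_I$ is zero. This
contradicts the definition of $\nu$.
\end{proof}

\section{Central classes}

\begin{prop}\label{invariants}
Let $m\geq 3$, let $W$ be a finite spectrum, and let $\ell>1$ be prime to $p$. If
\[F\in\pi_0\Gamma(BT;E\otimes W\otimes R)=(E_0W)[b][[d]]\]
is fixed by $\psi^\ell$, then the polynomial $F_0(b)=F|_{d=0}$ is constant.
\end{prop}

\begin{proof}
The module $E_0W$ is finitely generated, hence $\m$-adically separated. It is
therefore enough to prove the statement with coefficients in $M=E_0W/\m^jE_0W$,
for each $j$. We put $\Lambda=E_0/\m^j$. The module $M$ is finite, so $\psi^\ell$
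acts on it with finite order. We can thus choose powers $\ell_N>1$ of $\ell$ which
tend $p$-adically to $1$ and act trivially on $M$.

Over $\Lambda[b][[d,e]]$, the elements $g(x),\ldots,g(x)^m$ form a basis of the
ideal $(x)$ modulo $x\varphi(x)$, since they reduce to $x,\ldots,x^m$ modulo
$(d,e)$. Expand $u_b(x)$ in this basis. The first coefficient is congruent to $1$
modulo $(d,e)$, so we may divide by it. This produces elements $b^g_i$ and a unit
$\lambda$ of $\Lambda[b][[d,e]]$ such that
\begin{equation}\label{transport}
u_{b^g}(g(x))\equiv\lambda\,u_b(x)\pmod{x\varphi(x)}.
\end{equation}
Comparing with \eqref{adams}, we see that $s_{\ell_N}(b^g)=\psi^{\ell_N}b$. Now set
\[\Psi=F(g(d_1),\ldots,g(d_{m-1}),b^g)-F(d,b)\in M[b][[d,e]].\]
Then $s_{\ell_N}(\Psi)=\psi^{\ell_N}F-F=0$. The series $e(\ell_N)$ do not involve
$b$. Hence the coefficient in $\Psi$ of each monomial in $b$ is an element of
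$M[[d,e]]$ killed by every $s_{\ell_N}$. By \ref{density} it is a multiple of $C$,
so it vanishes at $d=0$. This proves that
\[F_0(b^g|_{d=0})=F_0(b)\quad\text{in }M[b][[e]].\]

We specialize further to $b=0$ and $e_0=0$. Then \eqref{transport} says that
$u_{b^g}$ is the inverse of $g$ modulo $x^{m+1}$. So $b^g_i$ is $-e_i$ plus a
polynomial in $e_1,\ldots,e_{i-1}$. This is an invertible change of variables, and
it turns $F_0$ into the constant $F_0(0)$. Hence $F_0$ is constant.
\end{proof}

\begin{theo}\label{rigidity E}
Let $m\geq3$ and let $W$ be a finite spectrum. The Hurewicz image in
$E_*(X(m)\otimes W)$ of a central class lies in $E_*W$.
\end{theo}

\begin{proof}
After suspending $W$, we may assume that the class has degree zero. By
\ref{sections}, it is the value at the base point of a section of $R\otimes W$
over $BSU(m)$. Restrict this section to $BT$ and apply the unit of $E$. The result
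is fixed by all the Adams operations, and \ref{invariants} applies.
\end{proof}

\begin{theo}\label{rigidity MU}
Let $m\geq3$ and let $W$ be a finite spectrum. The Hurewicz image in
$MU_*(X(m)\otimes W)$ of a central class is a primitive element of $MU_*W$. Every
central class of positive degree in $\pi_*X(m)$ is nilpotent.
\end{theo}

\begin{proof}
Since $X(m)$ has even cells, there is a short exact sequence of comodules
\[0\to MU_*W\to MU_*(X(m)\otimes W)\to N\to0,\]
where $N=MU_*((X(m)/\sph)\otimes W)$ is a union of finitely presented comodules.
Let $y\in N$ be the image of the central class. It is primitive, so its
annihilator $I$ is a finitely generated invariant ideal, and $y$ generates a
subcomodule $MU_*/I$.

Suppose that $y\neq0$. By Landweber's classification of invariant primes
\cite{Lan73}, $I$ is contained in $(p,v_1,\ldots,v_{h-1})$ for some $h\geq1$. Take
$E$ of height $h$, so that $E_*/IE_*\neq0$. The functor $E_*\otimes_{MU_*}-$ is
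exact on comodules \cite{Lan76}, so $y$ has nonzero image in $E_*\otimes_{MU_*}N$.
This contradicts \ref{rigidity E}, and proves the first claim.

The comodule $MU_*$ has no primitives in positive degree. So a central class of
positive degree in $\pi_*X(m)$ has zero Hurewicz image, and it is nilpotent by the
nilpotence theorem \cite{DHS}.
\end{proof}

\begin{coro}
Let $m\geq3$. If $X(m)$ is an $\oper{E}_2$-algebra over an $\oper{E}_3$-ring $A$,
then $\pi_*A\to\pi_*X(m)$ sends every class of positive degree to a nilpotent
class. In particular, there is no prime at which the $\oper{E}_2$-structure of
$X(m)$ extends to an $\oper{E}_3$-structure.
\end{coro}

\begin{proof}
The map $A\to X(m)$ factors through $Z(m)$. For the second claim, observe that
$\pi_*X(m)\otimes\mathbb{Q}$ is a polynomial ring on $m-1$ generators of positive
degree.
\end{proof}

At height one, these results give a complete answer.

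\begin{coro}\label{height one}
Let $p$ be odd, $m\geq3$, and $W=L_{K(1)}(\sph/p^j)$. The map
\[\pi_i\HC(X(m),X(m)\otimes W)\to\pi_i(X(m)\otimes W)\]
is onto for $i$ odd, and its image is $\pi_iW$ for $i$ even.
\end{coro}

\begin{proof}
Let $E$ have height one and let $\ell>1$ generate $\Z_p^\times$ topologically.
Then $W$ is the fiber of $\psi^\ell-1$ on $E/p^j$. By \ref{computation}, the
action map with coefficients in $X(m)\otimes E/p^j$ is a surjection between graded
groups concentrated in even degrees. So the map in the statement is the induced
map on cokernels of $\psi^\ell-1$ for $i$ odd, and on kernels for $i$ even. The
former is onto. By \ref{invariants}, the image of the latter consists of the
invariant constants, which form $\pi_iW$.
\end{proof}

\section{The centrality conjecture}

Write $H_*MU=\Z_{(p)}[a_1,a_2,\ldots]$, where the $a_i$ are the standard generators
coming from $\CP^\infty$. Then $H_*X(m)$ is the subring generated by
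$a_1,\ldots,a_{m-1}$. The cofiber $Q$ of $X(m)\to MU$ is therefore
$(2m-1)$-connected, and $\pi_{2m}Q\cong\Z_{(p)}$ is generated by a class with
Hurewicz image $a_m$. We have an exact sequence
\[\pi_{2m}MU\xrightarrow{\ s\ }\Z_{(p)}\xrightarrow{\ \partial\ }\pi_{2m-1}X(m)\to0,\]
where $s(y)$ is the coefficient of $a_m$ in the Hurewicz image of $y$. If
$m=p^{n+1}-1$, the image of $s$ is $p\Z_{(p)}$ by Milnor's theorem (see
\cite[Chapter 3]{Rav86}). In that case $\sigma_n=\partial(1)$ generates
$\pi_{2m-1}X(m)\cong\Z/p$.

\begin{theo}\label{lift}
For every $m\geq1$, the class $\partial(m)\in\pi_{2m-1}X(m)$ is central. In
particular, $\sigma_n$ lifts to $\pi_*Z(p^{n+1}-1)$.
\end{theo}

\begin{proof}
We work with local systems on $BSU(m)$. Let $S(V)$ be the unit sphere bundle of
$V$. The line bundle $L$ is canonically trivial on $S(V)$, so the second map of
\ref{clutching} gives
\[\Sigma^{2m}S^{-V}\otimes S(V)_+\to\PP(V)^{mL-V}\to R.\]
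The cofiber sequence $S(V)_+\to S^0\to S^V$ has a boundary map
$\Sigma^{-1}S^V\to S(V)_+$. Composing with it, we get a map from the constant
local system $S^{2m-1}$ to $R$. By \ref{sections}, this is a class in
$\pi_{2m-1}Z(m)$.

Its value at the base point is the composite
\[S^{2m-1}\to\Sigma^\infty_+S^{2m-1}\to(\CP^{m-1})^{mL-m}\to X(m).\]
The trivialization of $L$ on $S^{2m-1}$ extends over the top cell of $\CP^m$. So
the composite of the first two arrows is the attaching map of the top cell of
$(\CP^m)^{mL-m}$. The virtual bundle $mL-m$ is defined on all of $\CP^m$, and we
get a map of pairs
\[\big((\CP^m)^{mL-m},(\CP^{m-1})^{mL-m}\big)\to(MU,X(m)).\]
In homology, the top cell goes to the part of degree $2m$ of
$(1+a_1+a_2+\cdots)^m$. This is $ma_m$ modulo decomposables. Hence the value at the
base point is $\pm\partial(m)$. For the last claim, note that $p^{n+1}-1$ is a unit
in $\Z_{(p)}$.
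\end{proof}

\begin{theo}\label{infinite order}
Let $n\geq1$ and $m=p^{n+1}-1$. Every class in $\pi_{2m-1}Z(m)$ with nonzero image
in $\pi_{2m-1}X(m)$ has infinite order. In particular, the centrality conjecture
fails for $X(p^{n+1}-1)$ at every prime and for every $n\geq1$.
\end{theo}

\begin{proof}
Suppose that such a class is killed by $p^j$, and let $\sigma\neq0$ be its image.
Then there is a central class $y_0\in\pi_{2m}(X(m)/p^j)$ whose Bockstein is
$\sigma$. Choose $y\in\pi_{2m}MU$ reducing to the image of $y_0$ in
$\pi_{2m}(MU/p^j)$. Since $y_0$ maps to zero in $Q/p^j$, we have $s(y)=p^ja$ for
some $a\in\Z_{(p)}$. Comparing the boundary maps in the smash product of the cofiber
sequences $X(m)\to MU\to Q$ and $\sph\to\sph\to\sph/p^j$ gives
$\sigma=\pm\partial(a)$. So $a$ is a unit.

As $m\geq3$, we can apply \ref{rigidity MU} with $W=\sph/p^j$. The Hurewicz image
of $y_0$ is an element $c$ of $MU_{2m}/p^j$. Pushing forward along $X(m)\to MU$,
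we get $\eta_R(y)\equiv\eta_L(c)$ in $MU_*MU/p^j$. Applying the counit shows that
$c\equiv y$. We may therefore form
\[z=\frac{\eta_R(y)-\eta_L(y)}{p^j}\in MU_{2m}MU.\]
The coproduct of $z$ is $z\otimes1+1\otimes z$. Indeed, this holds for $p^jz$, and
$MU_*MU\otimes_{MU_*}MU_*MU$ is torsion free.

The Thom class $MU\to H\F_p$ induces a map of Hopf algebroids
\[MU_*MU\to H_*MU\to\mathscr{P}_*=\F_p[\xi_1,\xi_2,\ldots],\]
where $\mathscr{P}_*$ is the dual of the algebra of reduced powers (at $p=2$, our
$\xi_i$ are the squares of Milnor's). The second arrow sends $a_{p^i-1}$ to a
polynomial generator and the other $a_i$ to zero. The image of $z$ in $H_*MU$ is
$a\cdot a_m$ modulo decomposables. So its image in $\mathscr{P}_*$ is a primitive
element in which $\xi_{n+1}$ occurs with nonzero coefficient. But the primitives of
$\mathscr{P}_*$ are spanned by the $\xi_1^{p^i}$, because the algebra of reduced
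powers is generated by the $P^{p^i}$. Since $n\geq1$, this is a contradiction.
\end{proof}

\begin{rem}
It follows from \ref{lift} and \ref{infinite order} that
$\pi_{2m-1}Z(m)\otimes\mathbb{Q}\neq0$ for $m=p^{n+1}-1$ and $n\geq1$. On the other
hand, the sections of $R$ over a finite skeleton of $BSU(m)$ have rational homotopy
concentrated in even degrees. So the lift constructed in \ref{lift} is torsion on
every finite skeleton, with orders that tend to infinity.
\end{rem}

\begin{thebibliography}{BFM05}

\bibitem[ABG18]{ABG} M.~Ando, A.~J. Blumberg and D.~Gepner, \emph{Parametrized
spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. 22
(2018).

\bibitem[BFM05]{BFM} R.~Bezrukavnikov, M.~Finkelberg and I.~Mirkovi\'c,
\emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda
lattices}, Compos. Math. 141 (2005).

\bibitem[Bot58]{Bot} R.~Bott, \emph{The space of loops on a Lie group}, Michigan
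Math. J. 5 (1958).

\bibitem[Cha08]{Cha} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal
groups}, Asian J. Math. 12 (2008).

\bibitem[Dev23]{DevSat} S.~K. Devalapurkar, \emph{Chromatic aberrations of
geometric Satake over the regular locus}, preprint (2023).

\bibitem[Dev24]{Dev} S.~K. Devalapurkar, \emph{Higher chromatic Thom spectra via
unstable stable homotopy theory}, Algebr. Geom. Topol. 24 (2024).

\bibitem[DHS88]{DHS} E.~S. Devinatz, M.~J. Hopkins and J.~H. Smith,
\emph{Nilpotence and stable homotopy theory I}, Ann. of Math. 128 (1988).

\bibitem[Fra13]{Fra} J.~Francis, \emph{The tangent complex and Hochschild
cohomology of $\mathcal{E}_n$-rings}, Compos. Math. 149 (2013).

\bibitem[Hop84]{Hop} M.~J. Hopkins, \emph{Stable decompositions of certain loop
spaces}, Ph.D. thesis, Northwestern University (1984).

\bibitem[Hor15]{Hor} G.~Horel, \emph{Higher Hochschild cohomology of the
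Lubin--Tate ring spectrum}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Kla18]{Kla} I.~Klang, \emph{The factorization theory of Thom spectra and
twisted nonabelian Poincar\'e duality}, Algebr. Geom. Topol. 18 (2018).

\bibitem[Lan73]{Lan73} P.~S. Landweber, \emph{Annihilator ideals and primitive
elements in complex bordism}, Illinois J. Math. 17 (1973).

\bibitem[Lan76]{Lan76} P.~S. Landweber, \emph{Homological properties of comodules
over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. 98 (1976).

\bibitem[Law20]{Law} T.~Lawson, \emph{$E_n$ ring spectra and Dyer--Lashof
operations}, arXiv:2002.03889.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra} (2017).

\bibitem[Rav84]{Rav84} D.~C. Ravenel, \emph{Localization with respect to certain
periodic homology theories}, Amer. J. Math. 106 (1984).

\bibitem[Rav86]{Rav86} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy
groups of spheres}, Academic Press (1986).

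\end{thebibliography}

\end{document}
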